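\documentclass[aps,onecolumn,amsmath,amssymb,prl]{revtex4-1}

\begin{document}

\title{Rigorous crossover to collapse on a pedestal in condensates with competing two- and three-body interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a 1D Bose-Einstein condensate with two-body repulsion and three-body attraction can collapse in finite time on every modulationally stable background. Below an explicit energy, which lies between $16/25$ and $8/9$ of that of the still antidark soliton, the peak density alone decides the outcome. Inputs lower than the soliton stay regular forever, and higher ones collapse. In particular, every input of negative energy collapses, with no assumption of symmetry, finite variance or weak background. Dams of finite width above an explicit height collapse within a time that remains bounded in the semiclassical limit.
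\end{abstract}

\maketitle

\paragraph{Introduction. ---}
In the mean-field description of a Bose-Einstein condensate (BEC) \cite{Dalfovo}, elastic three-body collisions add a quintic term to the Gross-Pitaevskii equation (GPE) \cite{Kohler}. When this term is attractive, it competes with the two-body repulsion and changes the way a density jump decays. Crosta, Trillo and Fratalocchi \cite{CTF} found a crossover from one dispersive shock wave to two, and then to 1D collapse. The single-shock regime was developed further by Whitham theory \cite{NJP,Hoefer}, and the antidark (bright on pedestal) solitons were classified in \cite{solitons}. The collapse regime of \cite{CTF}, by contrast, rests on simulations and on the loss of hyperbolicity of the dispersionless equations. Trillo, Totero Gongora and Fratalocchi \cite{TTF} later gave a virial criterion for blow-up on a pedestal, and reported that solitons mark the border between blow-up and shock formation.

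On a vanishing background, collapse is proved by driving a positive variance to zero \cite{Glassey,OT}. The assumptions of symmetry and finite variance have recently been removed in wide generality \cite{XLiu,Yang,LiuYang}, but these proofs need a finite number of atoms. On a pedestal $\rho_b$ the renormalized variance $\int x^2(\rho-\rho_b)dx$ has no sign, so it can become negative without any singularity. The background also supplies an unlimited number of atoms. To our knowledge, no complete proof of collapse for general inputs on a pedestal has been published.

In this letter we give such a proof, for the whole range of stable backgrounds, and we obtain the exact density at which the crossover occurs at low energy. We use a virial weight that adapts to the density. It is a smooth variant of the slope-constrained projection of the cumulative mass introduced by Yang \cite{Yang,LiuYang}, and we combine it with a form of Levine's concavity argument \cite{Levine}. The new ingredients are two inequalities that hold for arbitrarily large fields. One controls the quantum pressure outside the dense regions, and the other limits the rate at which these regions can draw atoms from the background.

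\paragraph{Model and general collapse scenario. --}
We use the normalization of \cite{CTF},
\begin{equation}\label{gpe}
i\epsilon\psi_t+\frac{\epsilon^2}{2}\psi_{xx}-|\psi|^2\psi+\alpha|\psi|^4\psi=0,\qquad \rho=|\psi|^2 ,
\end{equation}
with $\epsilon,\alpha>0$. The dispersionless eigenvelocities $u\pm\sqrt{\rho(1-2\alpha\rho)}$, where $u$ is the fluid velocity, are real for $\rho<1/(2\alpha)$. We therefore take any background with $0<\alpha\rho_b<1/2$, and any input for which $\psi_x$ and $\rho-\rho_b$ are square integrable. The conserved energy is
\begin{equation}\label{energy}
E=\int\Big[\frac{\epsilon^2}{2}|\psi_x|^2+\frac{\alpha}{3}(\rho-\rho_b)^2(\rho_*-\rho)\Big]dx,
\qquad \rho_*=\frac{3}{2\alpha}-2\rho_b .
\end{equation}
The still antidark soliton \cite{solitons} has peak density $\rho_*$ and energy $E_*$. This energy and our threshold $E_c$ are
\begin{equation}\label{Ec}
E_*=\epsilon\sqrt{\frac{2\alpha}{3}}\int_{\rho_b}^{\rho_*}(\rho-\rho_b)\sqrt{\frac{\rho_*-\rho}{\rho}}\,d\rho,
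\qquad
E_c=\frac{16(1-\alpha\rho_b)}{(5-4\alpha\rho_b)^2}\,E_* .
\end{equation}
The ratio $E_c/E_*$ grows from $16/25$ to $8/9$ across the stable range.

\medskip\noindent
\textbf{Theorem.} \emph{Let $0<\alpha\rho_b<1/2$ and $E<E_c$. Then $\sup_x\rho(x,0)\neq\rho_*$, and the following holds.}

\emph{(i) If $\sup_x\rho(x,0)<\rho_*$, the solution exists for all times and $\rho<\rho_*$ everywhere. This part needs only $E<E_*$.}

\emph{(ii) If $\sup_x\rho(x,0)>\rho_*$, the solution collapses in both time directions: it exists only up to a finite time, and $\sup_x\rho$ is unbounded as that time is approached. This applies in particular to every input with $E<0$.}

\emph{(iii) Let $\psi(x,0)=\sqrt{\rho_{\rm in}(x)}$ be independent of $\epsilon$ and satisfy}
\begin{equation}\label{crit}
\int(\rho_{\rm in}-\rho_b)^2(\rho_{\rm in}-\rho_*)\,dx>0 .
\end{equation}
\emph{Then, for all small $\epsilon$, collapse occurs before a time that does not depend on $\epsilon$.}
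\medskip

A flat dam of finite width and density $\rho_d$, with sufficiently steep edges, satisfies Eq.~(\ref{crit}) whenever $\rho_d>\rho_*$. For the unit background of \cite{CTF}, collapse is thus proved in the region
\begin{equation}\label{region}
\frac{3}{2(\rho_d+2)}<\alpha<\frac12 .
\end{equation}
For a Gaussian on pedestal, Eq.~(\ref{crit}) requires a height above the pedestal larger than $\sqrt{3/2}\,(\rho_*-\rho_b)$.

Complex eigenvelocities alone do not imply collapse. Indeed $\rho_*>1/(2\alpha)$. By removing the center of the soliton and joining its tails, we obtain inputs with $E<E_*$ and any peak between $1/(2\alpha)$ and $\rho_*$. They are regular forever by (i).

The dichotomy cannot extend beyond $E_*$. Multiply the soliton by $e^{i\beta f(x)}$, with $f$ smooth, compactly supported and equal to $x^2$ near the peak. The energy becomes $E_*+O(\beta^2)$, and the peak density crosses $\rho_*$ at $t=0$ with nonzero speed. The same orbit then contains inputs of both kinds.

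\paragraph{Peak density: trapping below the soliton energy. --}
Measuring $\rho$, $x$ and $t$ in units of $1/\alpha$, $\epsilon\sqrt\alpha$ and $\epsilon\alpha$, we set $\alpha=\epsilon=1$. We also remove the uniform phase rotation of the background. We write $\|\cdot\|$ for the $L^2$ norm and put
\[
a=\tfrac12-\rho_b>0,\qquad \eta=\rho-\rho_b,\qquad \phi=|\psi|,\qquad j={\rm Im}(\bar\psi\psi_x),
\]
so that $\rho_*-\rho_b=3a$.

We use the standard local theory \cite{Zhidkov,Gallo}: there is a unique maximal solution with $\psi(t)-\psi(0)$ continuous in $H^1$, and it conserves $E$. Its lifespan can end only if this $H^1$ norm diverges. While $\rho$ is bounded, the $H^1$ norm of the nonlinear term grows at most linearly with $\|\psi(t)-\psi(0)\|_{H^1}$. By Gronwall's inequality, a finite lifespan therefore means that $\sup_x\rho$ is unbounded.

Part (i) is a potential-well argument in the spirit of \cite{PS}. Suppose that $H=\max_x\eta>0$. Since $\eta$ goes from $0$ to $H$ and back,
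\begin{equation}\label{well}
2E+\tfrac23(H-3a)\|\eta\|^2\ \ge\ \int\Big[\phi_x^2+\tfrac23\eta^2(H-\eta)\Big]dx
\ \ge\ 2\sqrt{\tfrac23}\,H^2\int_0^1\sigma\sqrt{\frac{1-\sigma}{\sigma+\rho_b/H}}\,d\sigma .
\end{equation}
For $H=3a$ this reads $E\ge E_*$. Hence, if $E<E_*$, the continuous function $\sup_x\rho$ never equals $\rho_*$, which proves (i). If $E<0$, Eq.~(\ref{energy}) shows that the peak exceeds $\rho_*$.

In case (ii) we have $\xi=H/(3a)>1$ at all times, and the right side of Eq.~(\ref{well}) is at least $2\xi^2E_*$. Minimizing over $\xi$ gives
\begin{equation}\label{Q}
a\|\eta\|^2\ge\frac{\xi^2E_*-E}{\xi-1}\ge 2E_*\Big(1+\sqrt{1-E/E_*}\Big)\equiv aQ .
\end{equation}
Set $\theta=5/4-\rho_b=3/4+a$. Then $E_c=(4\theta-1)E_*/(4\theta^2)$, and the condition $E<E_c$ gives
\begin{equation}\label{margin}
\frac{aQ}{2\theta}>2E .
\end{equation}

\paragraph{Dense cores: a self-adjusting virial weight. --}
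Let $P(\rho)=\rho^2/2-2\rho^3/3$ be the pressure, $P_b=P(\rho_b)$ and $c^2=P'(\rho_b)$. The local conservation laws, valid as distributions, are
\begin{equation}\label{laws}
\eta_t+j_x=0,\qquad j_t+\big(N+c^2\eta-\tfrac14\eta_{xx}\big)_x=0,\qquad N=|\psi_x|^2+P(\rho)-P_b-c^2\eta .
\end{equation}
Comparison with Eq.~(\ref{energy}) gives $\int N\,dx=2E-\|\eta\|^2/2$.

Let $r(x)$ be the part of $\eta(x,0)$ with wavenumbers $|k|<k_0$. Both $\|r\|$ and $\sup|r|$ tend to zero with $k_0$. We assume $|r|\le\delta$ with $\delta$ small, and $C$ denotes constants that depend only on $\rho_b$. There is an $m$, of class $C^1$ in time with values in $L^2$, such that $m_x=\eta-r$ and $m_t=-j$. With $s_+=\max(s,0)$ and $\kappa=\sqrt{\theta/12}>1/4$, our substitute for the variance is
\begin{equation}\label{V}
V(t)=\min_{s\in1+H^1}\int\Big[\frac{(m-\kappa s_x)^2}{2\theta}+\kappa F(s)\Big]dx,
\qquad F(s)=\frac{s_+^3}{3}-s+\frac23 .
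\end{equation}
The function $F$ is convex and nonnegative, and it vanishes only at $s=1$, quadratically. The functional is strictly convex, and its sublevel sets are bounded in $1+H^1$. It thus has a unique minimizer $s$. The choice $s\equiv1$ shows that $0\le V\le\|m\|^2/(2\theta)$.

We introduce
\begin{gather}
p=\frac{m-\kappa s_x}{\theta},\qquad h=s_+^2,\qquad g=1-h,\qquad z=4\kappa s,\qquad w=\frac{z_x}{4},\nonumber\\
y=\theta h=\tfrac34z_+^2,\qquad n=\tfrac54-y=\rho_b+\theta g .\nonumber
\end{gather}
The Euler-Lagrange equation then takes the two equivalent forms
\begin{equation}\label{EL}
p_x=g,\qquad w_x=\rho-n-r .
\end{equation}
Thus $s$ is $C^2$ in $x$, with $s\to1$ and $s_x\to0$ at infinity. We call the components of the bounded set $\{s<0\}$ \emph{cores}. On a core $p_x=1$, so $p$ is the classical virial weight there, with its own center.

Three bounds follow from Eq.~(\ref{EL}) and $\rho\ge0$. First, at a maximum of $z$ we have $n\ge-\delta$. Hence $y\le5/4+\delta$ everywhere, and $s_+\le z_+\le1.3$ for small $\delta$.

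Second, the quantity $2w^2+(5/4+\delta)z-z_+^3/4$ has derivative $z_x(\rho-r+\delta)$, so it increases in the direction in which $z$ increases. Follow this direction until $w=0$, possibly at infinity. There the quantity is at most $\frac56\sqrt{5/3}+O(\delta)<4.31/4$. Therefore
\begin{equation}\label{wbound}
8w^2\le D(z)\equiv4.31-5z+z^3\quad(z\ge0),\qquad 8w^2\le4.31+(5+4\delta)|z|\quad(z\le0).
\end{equation}

Third, multiply $\kappa s_{xx}=\eta-r-\theta g$ by $1-s_+$ and integrate. With $\chi$ the indicator function of $\{s>0\}$, we get
\begin{equation}\label{L2}
\|1-s_+\|+\|\chi w\|\le C\|\eta-r\| .
\end{equation}

The linearization $-\kappa\partial_x^2+2\theta s_+$ is coercive on $H^1$. By the implicit function theorem, $s$ is $C^1$ in time with values in $1+H^1$. Hence $p$ is $C^1$ in $L^2$ and continuous in $H^2$, which allows it to be used as a test function in Eqs.~(\ref{laws}). Writing $\zeta=s_t$ and $q=-\theta p_t$, we have
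\begin{equation}\label{q}
q=j+\kappa\zeta_x,\qquad q_x=2\theta s_+\zeta .
\end{equation}
Minimality gives $V'=-\int pj\,dx$, and then
\[
V''=\frac1\theta\int qj\,dx-\int\big[g(N+c^2\eta)+\tfrac14g_x\rho_x\big]dx .
\]
We insert Eq.~(\ref{q}), $g=1-h$ and $|\psi_x|^2=\phi_x^2+j^2/\rho$, where the last term is taken to be zero if $\rho=0$. This yields the exact identity
\begin{align}
V''&=K+J-2E,\label{virial}\\
K&=\int\Big[\frac{q^2}{\theta}+2\kappa s_+\zeta^2+\frac{hj^2}{\rho}\Big]dx,\nonumber\\
J&=\int\Big[h\phi_x^2+\tfrac14h_x\rho_x+h\,(P(\rho)-P_b)-c^2\eta+\tfrac12\eta^2\Big]dx .\nonumber
\end{align}

\paragraph{Static terms: quantum pressure against three-body attraction. --}
We now prove that, for every density profile and small $\delta$,
\begin{equation}\label{static}
J\ge\Big(\frac{a}{2\theta}-C\delta\Big)\|\eta\|^2-\frac{C}{\delta}\|r\|^2 .
\end{equation}
The method is to add a derivative to the integrand so that it becomes pointwise positive.

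Where $z\ge0$, define
\[
A(w)=\sqrt{2/3}\,\tan\big(\sqrt{8/3}\,w\big),\qquad \Lambda(w)=\int_0^wA^2dw',\qquad B=ynA^2 .
\]
Products containing a factor $y$ are set to zero where $z\le0$. The function $A$ solves $A'/2=A^2+2/3$, the Riccati equation behind the sharp 1D Gagliardo-Nirenberg inequality. By Eq.~(\ref{wbound}) the argument $\sigma$ of the tangent obeys $\sigma^2\le D/3<3/2$. From $\sin^{-2}\sigma\ge\sigma^{-2}+1/3$ we have $\tan^2\sigma\le\sigma^2/(1-2\sigma^2/3)$. Since $9-2D=0.38+2z(5-z^2)$, the function $A$ is bounded and
\begin{equation}\label{Abound}
A^2\le\frac{16w^2}{9-2D}\le\frac{8w^2}{z(5-z^2)}\le\frac{D}{z(5-z^2)} .
\end{equation}

Let $v=\rho-n$, so that $w_x=v-r$. We expand $\frac34(z\phi_x+z_x\phi/2+zA\phi^3)^2\ge0$ where $z>0$ and use the Riccati equation. The terms in $\rho^3$ cancel, and we obtain
\begin{equation}\label{square}
y\phi_x^2+\tfrac14y_x\rho_x+yP(\rho)+\big(\tfrac12Ay\rho^2\big)_x
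\ \ge\ y\rho^2\big(\tfrac12-\tfrac23n\big)-B\rho^2-3\chi\rho w^2-\tfrac12rA'y\rho^2 .
\end{equation}
In $\theta J$ we split $\theta\eta^2/2=a\eta^2/2+3\eta^2/8$. The terms free of $w$ and $r$, other than $a\eta^2/2$, form a quadratic in $v$:
\begin{equation}\label{quad}
y\rho^2\big(\tfrac12-\tfrac23n\big)-yP_b-\theta c^2\eta+\tfrac38\eta^2=\Gamma v^2+(2\Gamma n-M_b)v+R .
\end{equation}
Here $M_b=\theta c^2+3\rho_b/4$ and
\[
\Gamma=\tfrac38-\tfrac14z_+^2+\tfrac38z_+^4,\qquad
R=\tfrac23\big[(n-\tfrac12)^4-a^4+4a^3(n-\rho_b)\big].
\]
The remainder $R$ is a convex function of $n$ minus its tangent at $\rho_b$, so $R\ge0$. For $z\le1$ we have $n\ge1/2$ and $n-\rho_b\ge a$, so that
\begin{equation}\label{R}
R\ge\tfrac23(n-\tfrac12)^4=\tfrac{27}{128}(1-z_+^2)^4\qquad(z\le1).
\end{equation}

We choose the Lipschitz function
\[
M(z)=\tfrac32-\tfrac54z_++\tfrac14z_+^3\quad(z\le1),\qquad
M(z)=2\Gamma n=\tfrac1{16}(15-19z^2+21z^4-9z^6)\quad(z\ge1).
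\]
It satisfies $-M_z=n$ on $(0,1)$ and $-M_z\ge1/2\ge n$ for $z>1$. We add to the integrand of $\theta J$ the terms
\[
\partial_x\big[\tfrac12Ay\rho^2-(M-M_b)w+2yn^2\Lambda\big]+\chi\,\partial_x(w^3).
\]
The first integrates to zero. The second has a nonpositive integral, because $w\ge0$ at the left end of each component of $\{z>0\}$ and $w\le0$ at the right end. Equations (\ref{square}) and (\ref{quad}) then give
\begin{equation}\label{split}
\theta J\ge\frac a2\|\eta\|^2+\int\big(I_1+\chi I_2-r\Omega\big)dx,
\end{equation}
where
\begin{align*}
I_1&=(\Gamma-B)v^2-(M-2\Gamma n)v+R,\\
I_2&=(-4M_z-3n)w^2-Bn^2+3zn(5-9z^2)w\Lambda,\\
\Omega&=\tfrac12A'y\rho^2-M+M_b+3\chi w^2+2Bn .
\end{align*}
It remains to show that $I_1$ and $I_2$ are nonnegative and to bound $\Omega$. Below we use $zn\le5/8$; the maximum of $zn$ is $5\sqrt5/18$.

\emph{Sign of $I_1$.} For $0\le z\le1$,
\[
M-2\Gamma n=\tfrac1{16}(1-z)^2\Pi,\qquad \Pi=9-2z+6z^2+18z^3+9z^4 .
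\]
By Eq.~(\ref{R}), $I_1\ge0$ for all $v$ provided that $B\le G$, where, with $\sigma=1/(1+z)$,
\[
G(z)=\Gamma-\frac{\Pi^2}{216(1+z)^4}=-\frac z3+\frac{30\sigma-14\sigma^2-8\sigma^3-8\sigma^4}{27}.
\]
The function $G$ is concave on $[0,1]$, since $27G''=\sigma^3(60-84\sigma-96\sigma^2-160\sigma^3)<0$ for $\sigma\ge1/2$. Moreover
\[
G(0)=0,\qquad G(1/5)>0.184,\qquad G(1/2)>0.197,\qquad G(1)=1/27 .
\]
On $[0,1/2]$, Eq.~(\ref{Abound}) and $4n\le5-z^2$ give
\[
B\le\tfrac3{16}zD\le\tfrac3{16}z(4.31-4.75z)\le\min(0.81z,\,0.184)\le G .
\]
On $[1/2,1.3]$ we have instead
\[
B\le\frac{15}{32}\Big[\frac{4.31}{5-z^2}-z\Big].
\]
This bound is convex. It is below $0.191$ at $z=1/2$, and below $0.037<1/27$ at $z=1$ and $z=1.3$. Hence $B\le G$ on $[1/2,1]$. For $z\ge1$ we get $B<1/2\le\Gamma$, so that $I_1=(\Gamma-B)v^2+R\ge0$. For $z<0$, $I_1$ has the same form as at $z=0$.

\emph{Sign of $I_2$.} Since $A/w$ increases with $|w|$, we have $0\le w\Lambda\le w^2A^2/3$. If $n\le0$, every term of $I_2$ is nonnegative. If $n>0$, we use $-M_z\ge n$ and Eq.~(\ref{Abound}):
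\[
I_2\ge nw^2\Big[1-\frac{15}{16}\,\frac{5-3z^2}{5-z^2}-\frac{(9z^2-5)_+D}{5-z^2}\Big].
\]
The bracket is nonnegative when
\[
D(z)\,\frac{(9z^2-5)_+}{5+29z^2}\le\frac1{16}.
\]
The left side vanishes for $z\le0.74$. Up to $z=\sqrt{5/3}$, where $n=0$, its first factor decreases and its second increases. On the four intervals with endpoints $0.74$, $0.85$, $0.92$, $1$ and $\sqrt{5/3}$, it is therefore bounded by
\[
1.016\times0.058,\qquad0.675\times0.089,\qquad0.489\times0.118,\qquad0.31\times0.188 .
\]
All four products are below $1/16$.

\emph{Size of $\Omega$.} On the background $w=0$, $\rho=n=\rho_b$, $y=\theta$ and $z>1$. There $\Omega=\frac23\theta\rho_b^2-2\Gamma\rho_b+M_b=0$. It follows that
\[
|\Omega|\le C\big(|\eta|+\eta^2+|1-s_+|+\chi w^2\big).
\]
By Eq.~(\ref{L2}), $\int|r\Omega|dx\le C(\delta\|\eta\|^2+\|r\|\,\|\eta\|+\|r\|^2)$. Together with Eq.~(\ref{split}), this proves Eq.~(\ref{static}).

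\paragraph{Kinetic terms: limiting the accretion onto the cores. --}
Equations (\ref{margin}), (\ref{virial}) and (\ref{static}) will force $V$ to grow. This is not yet a contradiction, because the cores can keep absorbing atoms. We show that such growth costs too much kinetic energy. Define
\[
X=\int\Big(\frac\theta2p^2+\frac\kappa4g^2\Big)dx .
\]
Since $F(s)\ge F(s_+)=g^2(s_++2)/[3(1+s_+)^2]$, we have $X\le CV$. We claim that, for small $\delta$,
\begin{equation}\label{kinetic}
(X')^2\le KY,\qquad Y\equiv\frac{2\gamma\lambda X-V}{\lambda^2}\ge0,\qquad \lambda=1.4,\quad\gamma=0.98 .
\end{equation}

Let $\mu=4\theta/5$, so that $3/5<\mu<1$. Let $\bar p$ be $p$ with its values on each core replaced by their mean over that core. By Eq.~(\ref{q}), $q$ is constant on each core, so $-X'=\int(\bar pq+\kappa gs_+\zeta)dx$. We split off the term $\mu hpq$, insert $q=j+\kappa\zeta_x$ in it, and integrate by parts:
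\[
-X'=\int\Big\{(\bar p-\mu hp)q+\mu hpj+\kappa s_+\zeta\big[g(1-\mu s_+)-2\mu ps_x\big]\Big\}dx .
\]
The Cauchy-Schwarz inequality gives $(X')^2\le KY_0$, with
\[
Y_0=\int\Big\{\theta(\bar p-\mu hp)^2+\mu^2h\rho p^2+\frac\kappa2s_+\big[g(1-\mu s_+)-2\mu ps_x\big]^2\Big\}dx\ge0 .
\]

This expression simplifies exactly. Substitute $\rho=n+r+\kappa s_{xx}$ and integrate the term in $s_{xx}$ by parts. The terms in $p^2s_x^2$ cancel. The terms linear in $s_x$ reduce to $\mu\kappa\int pgg_x\,dx=-\frac12\mu\kappa\int g^3dx$. Next, $\theta(1-\mu h)^2+\mu^2hn=\mu n$, and $\int np^2dx=\rho_b\|p\|^2$ because $n=\rho_b+\theta p_x$. Finally, replacing $p$ by $\bar p$ lowers $\int p^2dx$ by $\ell^3/12$ on a core of length $\ell$. Thus
\[
Y_0=\theta(1-\mu)\|p\|^2+\mu^2\!\int hrp^2dx-\sum_{\rm cores}\frac{\theta\ell^3}{12}+\frac\kappa2\int g^2f_\mu(s_+)\,dx,
\]
where $f_\mu(s)=\mu^2s^3-\mu s^2+s-\mu$. Since $F(s)=F(s_+)+|s|$ on the cores, we arrive at
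\begin{align}
\lambda(Y-Y_0)={}&\theta\Big[\gamma-\lambda(1-\mu)-\frac1{2\lambda}\Big]\|p\|^2-\lambda\mu^2\!\int hrp^2dx\nonumber\\
&+\frac\kappa2\int g^2\big[\gamma-\Phi(s_+)\big]dx
+\sum_{\rm cores}\Big[\frac{\lambda\theta\ell^3}{12}-\frac\kappa\lambda\int_{\rm core}|s|\,dx\Big],\label{diff}
\end{align}
with
\[
\Phi(s)=\lambda f_\mu(s)+\frac{2(s+2)}{3\lambda(1+s)^2}.
\]
The first line of Eq.~(\ref{diff}) is nonnegative for small $\delta$, because $\lambda(1-\mu)+1/(2\lambda)<0.92$.

To bound $\Phi$, note that $\mu s_+^2=4y/5\le1+\delta$. For $3/5\le\mu'\le\mu$ this gives $\partial_{\mu'}f_{\mu'}=2\mu's_+^3-s_+^2-1\le C\delta$. Up to an error $O(\delta)$, it is therefore enough to take $\mu=3/5$ and $0\le s\le1.3$. Then $f_\mu$ is increasing, and it is convex for $s\ge5/9$. The second term of $\Phi$ is decreasing and convex. On $[0,5/9]$ we get $\Phi\le\lambda f_\mu(5/9)+4/(3\lambda)<0.72$. On $[5/9,1.3]$, convexity and $\Phi(1.3)<0.97$ give $\Phi<0.97$. Hence $\Phi<\gamma$ everywhere for small $\delta$.

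On a core $g=1$ and $\Phi(0)<0.12$. By Eq.~(\ref{wbound}), the slope of $\sqrt{8.62+(10+8\delta)|z|}$ is at most $5+4\delta$ in modulus there. At distance $d$ from the nearer end of the core we thus have $|z|\le\sqrt{8.62}\,d+(5/2+2\delta)d^2$, and
\[
\kappa\int_{\rm core}|s|\,dx\le0.184\,\ell^2+\frac{5/4+\delta}{24}\,\ell^3 .
\]
Using $\kappa>1/4$ and $\theta>3/4$, each core contributes to the second line of Eq.~(\ref{diff}) at least
\[
\ell\,\big(0.107-0.132\,\ell+0.05\,\ell^2\big).
\]
This is positive, since $0.132^2<4\times0.107\times0.05$. Therefore $Y\ge Y_0$, which proves Eq.~(\ref{kinetic}).

\paragraph{Supercritical peak: 1D collapse in finite time. --}
Assume the hypotheses of (ii). By Eq.~(\ref{margin}) we can fix $\delta$ so small that $a/(2\theta)-C\delta$ is positive and $[a/(2\theta)-C\delta]Q>2E$. We then fix $k_0$ so small that $|r|\le\delta$ and the last term of Eq.~(\ref{static}) uses at most half of this margin. Equations (\ref{Q}), (\ref{virial}) and (\ref{static}) give, throughout the lifespan,
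\begin{equation}\label{convex}
V''\ge K+e_0,\qquad e_0>0 .
\end{equation}

Suppose that the solution exists on $[0,\tau]$, and let $\omega(t)=(\tau-t)^{26}$. We multiply Eq.~(\ref{convex}) by $\omega$, integrate by parts twice and use $V(0)\ge0$:
\[
\int_0^\tau\omega\,(K+e_0)\,dt\le\tau^{26}|V'(0)|+\int_0^\tau\omega''V\,dt .
\]
Now substitute $V=2\gamma\lambda X-\lambda^2Y$, integrate the term in $X$ by parts, and apply Eq.~(\ref{kinetic}):
\[
\int_0^\tau\omega''V\,dt\le72\,\tau^{25}X(0)+\int_0^\tau\Big[2\gamma\lambda|\omega'|\sqrt{KY}-\lambda^2\omega''Y\Big]dt .
\]
The last integrand is at most $\gamma^2(\omega')^2K/\omega''=\frac{26}{25}\gamma^2\omega K\le\omega K$. The kinetic terms cancel, leaving
\begin{equation}\label{time}
e_0\tau^2\le27\big[\tau|V'(0)|+72X(0)\big].
\end{equation}
The lifespan is therefore finite, and $\sup_x\rho$ is unbounded at its end. The same argument applies to $\bar\psi(x,-t)$. This proves (ii).

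For (iii), the rescaled input is a fixed profile stretched by the factor $L=1/(\epsilon\sqrt\alpha)$. By Eq.~(\ref{crit}), $E\le-bL$ for some $b>0$ and all large $L$. Fix $\delta$ small enough for the preceding estimates, with $C\delta\le a/(2\theta)$, and take $k_0=k_1/L$. Then $\sup|r|$ and $\|r\|^2/L$ do not depend on $L$, and both tend to zero with $k_1$. For a fixed small $k_1$, Eq.~(\ref{convex}) thus holds with $e_0=bL$. Moreover $V'(0)=0$ and $X(0)\le C\|m(0)\|^2=O(L^3)$. Equation (\ref{time}) gives $\tau=O(L)$. In the units of Eq.~(\ref{gpe}) the collapse time is at most $\epsilon\alpha\,O(L)=O(1)$, which completes the proof.

\medskip
In conclusion, three-body attraction produces genuine finite-time collapse on every stable pedestal. For $E<E_c$ the crossover from regular motion to collapse occurs exactly at the density $\rho_*=3/(2\alpha)-2\rho_b$, rather than at the hyperbolicity limit $1/(2\alpha)$, and the energy range of this dichotomy is optimal within a factor $25/16$. The result proves the collapse regime of \cite{CTF} for dams of finite width in the region (\ref{region}). It does not decide the fate of a semi-infinite step, whose energy (\ref{energy}) is not finite, or of wide dams with $1/(2\alpha)<\rho_d<\rho_*$. Inputs higher than the soliton with $E_c\le E<E_*$ also remain open.

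\end{document}
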